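\documentclass[12pt]{article}
\usepackage[a4paper,hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\frameset}{\mathscr{F}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{On a bilinear sigma function identity and Gabor frames with Hermite functions of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We restrict the location of counterexamples to the frame set conjecture for Hermite functions, uniformly in the order of the window and the shape of the lattice. Let $p/q<1$ be a reduced fraction. If $q-p$ is composite and divides neither $18$ nor $48$, then every Hermite function generates a Gabor frame on every lattice of covolume $p/q$. For lattices with transcendental $j$-invariant it suffices that $q-p\ge4$. The proofs turn a failure of the frame property into a differential equation with elliptic coefficients, which is then studied by non-archimedean methods.
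\end{abstract}

\section{Introduction}

A basic problem of time-frequency analysis is to decide on which lattices a given window yields stable expansions. For $\lambda=(\lambda_1,\lambda_2)\in\R^2$ put $\pi(\lambda)g=\e^{2\pi i\lambda_2\cdot}g(\cdot-\lambda_1)$. The Gabor system $\cG(g,\Lambda)=\{\pi(\lambda)g\}_{\lambda\in\Lambda}$ on a lattice $\Lambda\subset\R^2$ is a \emph{frame} if there are $A,B>0$ with
\[
A\|f\|^2\le\sum_{\lambda\in\Lambda}|\langle f,\pi(\lambda)g\rangle|^2\le B\|f\|^2\quad\text{for all }f\in L^2(\R).
\]
The \emph{frame set} $\frameset(g)$ consists of the pairs $(a,b)\in\R_+^2$ for which $\Lambda=a\Z\times b\Z$ gives a frame. Our windows are the Hermite functions
\[
h_n(t)=\e^{\pi t^2}\frac{d^n}{dt^n}\e^{-2\pi t^2},\qquad n\ge0,
\]
whose normalization plays no role here. They can only generate frames when the covolume $\delta$ of $\Lambda$ is less than one.

For the Gaussian $h_0$ the condition $\delta<1$ is also sufficient, by the work of Lyubarskii \cite{Ly} and of Seip and Wallst\'en \cite{SW}. Gr\"ochenig and Lyubarskii \cite{GL} showed that $\delta<1/(n+1)$ suffices for $h_n$, and Lyubarskii and Nes \cite{LN} showed that odd orders fail on the hyperbolas $ab=p/(p+1)$. Gr\"ochenig \cite{Gmys} conjectured that there are no other obstructions. Lemvig \cite{Le} disproved this for $n\equiv2,3\pmod4$ by finding non-frame points with $ab\in\{\frac12,\frac13,\frac14,\frac23\}$. Horst, Lemvig and Videb\ae k \cite{HLV} then disproved it for every $n\ge2$. These counterexamples raise the question of which hyperbolas can carry obstructions at all.

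For a fixed order much is now known. Faulhuber and Petersen \cite{FP} proved the conjecture for $h_1$, and Liehr, Shafkulovska and Taylor \cite{LST} treated $h_1$ on all lattices of rational covolume. The result closest to ours is due to Lemvig \cite{Le26}: a Gaussian multiplied by a polynomial of degree $n$ generates a frame if $ab<1$ is irrational, or if $ab=p/q$ in lowest terms with $q-p>n$. For general polynomials the dependence on $n$ cannot be removed, as shown by Ulanovskii and Zlotnikov \cite{UZ}. For $h_n$ with $n$ large, Faulhuber, Shafkulovska and Zlotnikov \cite{FSZ} obtained the sufficient condition $ab\le n^{-2/3-\epsilon}$, together with regions near the axes. None of these results covers a fixed rational hyperbola for all $n$.

We call $r=q-p$ the \emph{gap} of the reduced fraction $\delta=p/q<1$. The obstructions mentioned above have gap $1$, $2$ or $3$. Our main result, Theorem~\ref{thm:main}, says that
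\begin{equation}\label{eq:main}
\begin{gathered}
\cG(h_n,\Lambda)\text{ is a frame for all $n$ and all $\Lambda$ of covolume $p/q$}\\
\text{if $q-p$ is composite and divides neither $18$ nor $48$.}
\end{gathered}
\end{equation}
This covers $r=10,14,15,20,21,22,25,26,27,\dots$ and all composite $r>48$. For instance, the entire hyperbola $ab=991/1001$ lies in $\frameset(h_n)$ for every $n$. In Theorem~\ref{thm:transc} we also prove the frame property for all $n$ and all gaps $r\ge4$ when the $j$-invariant of $\Lambda$ is transcendental. Some exceptions in \eqref{eq:main} are necessary, since hexagonal lattices give obstructions with gaps $4$ and $5$. We expect that $r\ge6$ is always sufficient, but we do not prove this. The open cases are listed in Section~\ref{sec:examples}.

The proofs start from the following observation. If $\cG(h_n,\Lambda)$ is not a frame, then the identity
\begin{equation}\label{eq:bilinear}
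\frac{\partial^n}{\partial z^n}\Big[\sigma(w-z)\,F\Big(w+\frac z\nu\Big)\Big]_{z=0}=0\quad\text{for all }w\in\C,\qquad \nu=\frac{\delta}{1-\delta},
\end{equation}
holds for an $r$-dimensional space of theta functions $F$. Here $\sigma$ is a modified Weierstrass sigma function. We read \eqref{eq:bilinear} as the vanishing of a linear functional on a space of power series, and we measure this functional $\ell$-adically at a prime $\ell$ dividing $r$. The symmetries of the solution space force it to be large on some monomial of degree at least $r$. On the other hand, it comes from a single $n$th derivative, and this makes it decay beyond a degree that does not depend on $n$.

\section{Preliminaries}

\subsection{Hermite functions and the Bargmann transform}

We identify $\R^2$ with $\C$. The Bargmann transform \cite[Section 3.4]{Gbook} sends $h_n$ to a multiple of $z^n$. Up to a unimodular constant it turns $\pi(\lambda)$ into $W_{\bar\lambda}$, where
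\[
W_\mu G(z)=\e^{\pi\bar\mu z-\pi|\mu|^2/2}G(z-\mu).
\]
The inner product of $G$ with $z^n$ is a nonzero multiple of $G^{(n)}(0)$. The modulation spaces $M^1$ and $M^\infty$ correspond to the entire functions $G$ for which $G(z)\e^{-\pi|z|^2/2}$ is integrable and bounded, respectively. We use the following criterion of Gr\"ochenig \cite[Theorem 3.1]{Gwi}.

\begin{theorem}\label{thm:criterion}
Let $0\ne g\in M^1$ and let $\Lambda$ have covolume $\delta$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\cG(g,\Lambda)$ is a frame;
\item[(ii)] no nonzero $f\in M^\infty$ satisfies $\langle f,\pi(\lambda)g\rangle=0$ for all $\lambda\in\Lambda$;
\item[(iii)] no nonzero bounded sequence $c$ satisfies $\sum_{\lambda\in\delta^{-1}\Lambda}c_\lambda\pi(\lambda)g=0$ weak$^*$ in $M^\infty$.
\end{enumerate}
\end{theorem}

\subsection{The sigma function}

Let $\Gamma\subset\C$ be a lattice with Weierstrass functions $\sigma_\Gamma$ and $\wp$, and put $\kappa=\pi/\operatorname{covol}(\Gamma)$. By Legendre's relation there is $s\in\C$ such that $\sigma(z)=\e^{-sz^2/2}\sigma_\Gamma(z)$ satisfies
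\begin{equation}\label{eq:sigma}
\sigma(z+\mu)=\pm\,\e^{\kappa\bar\mu(z+\mu/2)}\sigma(z),\qquad\mu\in\Gamma.
\end{equation}
In particular $\sigma(z)\e^{-\kappa|z|^2/2}$ is bounded. This function is also the main tool in \cite{GL}. We write $\zeta=\sigma'/\sigma$, so that $\zeta'=-\wp-s$ and $\zeta(z+\mu)=\zeta(z)+\kappa\bar\mu$. Let $E=\C/\Gamma$, and let $K$ be the field of $\Gamma$-elliptic functions of a variable $u$.

\subsection{Reduction and the formal group}\label{sec:reduction}

We refer to \cite[Chapters IV, VII and Appendix A]{Si} for this subsection. Let $|\cdot|$ be a non-archimedean absolute value on $\C$, with residue field $\Bbbk$. As $\C$ is algebraically closed, $E$ has an integral Weierstrass equation
\[
Y^2+a_1XY+a_3Y=X^3+a_2X^2+a_4X+a_6
\]
whose reduction is smooth or nodal. After multiplying $\Gamma$ and the variable by a constant, we have $X=\wp+\text{const}$ and $\partial X=2Y+a_1X+a_3$, where $\partial=d/du$. We always make this rescaling once an absolute value is chosen. It changes only the values of constants such as $\kappa$ and $s$.

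The maximum of the coefficients with respect to the monomials $X^i$ and $X^iY$ extends $|\cdot|$ to an absolute value on $K$, with the same set of values. Let $\cO$ be its valuation ring; we call the elements of $\cO$ \emph{integral}. The residue field $\overline K$ is the function field of the reduced curve.

Let $x=-X(z)/Y(z)$ be the usual parameter at $z=0$. Then $K[[z]]=K[[x]]$, and we use whichever variable is convenient. Addition on $E$ is given by an integral power series $x\oplus y$. The derivation $d/dz$, also denoted by $\partial$, is a unit of $\cO[[x]]$ times $d/dx$.

Suppose that $P\in E(K)$ has integral coordinates. The slope $\lambda(P,z)$ of the chord through $P$ and $z$ lies in $x^{-1}\cO[[x]]$, so the addition formulas give $X(P+z),Y(P+z)\in\cO[[x]]$. Moreover $\zeta(P+z)-\zeta(P)-\zeta(z)=\lambda(P,z)+a_1/2$. Applying this to $P$ and to $P+z'$, where $z'$ has parameter $y$, gives
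\begin{equation}\label{eq:zeta}
\zeta(P+z+z')-\zeta(P+z)-\zeta(P+z')+\zeta(P)\in\cO[[x,y]].
\end{equation}

We regard $u$ as the point $(X,Y)\in E(K)$. Its reduction is nonsingular and is not defined over $\Bbbk$. Hence the points $ru$ and $u-c$, for $r\ge1$ and $c\in E(\C)$, do not reduce to the origin, so their coordinates are integral. For $R\in K$ put
\[
R^\sharp=R(u+z)\in K[[x]].
\]
The map $R\mapsto R^\sharp$ is a ring homomorphism that commutes with $\partial$ and sends $\cO$ into $\cO[[x]]$.

Suppose now that $\Bbbk$ has characteristic $\ell>0$. A lift $H$ of the Hasse invariant \cite[Section 12.4]{KM} satisfies
\begin{equation}\label{eq:hasse}
\partial^\ell\equiv H\partial\pmod\ell,\qquad [\ell](x)\equiv Hx^\ell\pmod{\ell x,\,x^{2\ell}}.
\end{equation}
If $|H|=1$, the formal group has height one. Otherwise the reduction is smooth and the height is two. For points in the kernel of reduction, $|x(P)-x(P')|=|x(P-P')|<1$. If $Q$ is a power of $\ell$, the $Q$-torsion of this kernel is cyclic of order $Q$ in height one, and is all of $E[Q]$ in height two. By Weierstrass preparation for $[Q](x)=Qx+\cdots$, its nonzero points satisfy
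\begin{equation}\label{eq:torsion}
\prod_P|x(P)|=|Q|.
\end{equation}

\section{A bilinear identity}\label{sec:identity}

In this section and the next, $\Lambda$ has covolume $\delta<1$ and \emph{we assume that $\cG(h_n,\Lambda)$ is not a frame}. We take $\Gamma=\delta^{-1}\overline\Lambda$, so that $\kappa=\pi\delta$.

\begin{lemma}\label{lem:bilinear}
There is a nonzero entire function $F$ satisfying \eqref{eq:bilinear}.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:criterion} there is a nonzero bounded sequence $(c_\mu)_{\mu\in\Gamma}$ with
\begin{equation}\label{eq:relation}
\sum_{\mu\in\Gamma}c_\mu(W_\mu G)^{(n)}(0)=0
\end{equation}
for every entire $G$ such that $G(z)\e^{-\pi|z|^2/2}$ is integrable. Since $\delta<1$, we may take $G(z)=z^k\sigma(w-z)$. By \eqref{eq:sigma},
\[
W_\mu G(z)=\pm(z-\mu)^k\,\sigma(w-z)\,\e^{\kappa\bar\mu(w+z/\nu)}\,\e^{-\pi(1-\delta)|\mu|^2/2}.
\]
With the same signs, define the entire functions
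\[
F_k(w)=\sum_{\mu\in\Gamma}\pm c_\mu\,\mu^k\,\e^{\kappa\bar\mu w}\,\e^{-\pi(1-\delta)|\mu|^2/2},\qquad k\ge0.
\]
They do not all vanish, since a nonzero measure with Gaussian decay has a nonzero moment. Let $k$ be minimal with $F_k\ne0$. Then $\sum_\mu c_\mu W_\mu G(z)=(-1)^k\sigma(w-z)F_k(w+z/\nu)$, and \eqref{eq:relation} becomes \eqref{eq:bilinear} for $F=F_k$.
\end{proof}

We next rewrite the identity in terms of elliptic functions.

\begin{lemma}\label{lem:elliptic}
The covolume is rational, say $\delta=p/q$ with gap $r$, and $r\le n$. There are $t,c\in\C$ and a $\C$-subspace $V\subset K$ of dimension $r$ with the following properties.
\begin{enumerate}
\item[(i)] Put $\vartheta(u)=\e^{tu}\sigma(u-c)^{pr}$. Then $V$ is invariant under the operators on $K$ given by
\[
S_\mu R(u)=\e^{-\kappa p\bar\mu(u+\mu/(2r))}\,\frac{\vartheta(u+\mu/r)}{\vartheta(u)}\,R(u+\mu/r),\qquad\mu\in\Gamma.
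\]
They form a projective representation of $\Gamma$, and each $S_{r\mu}$ is a scalar. For a basis $\omega_1,\omega_2$ of $\Gamma$ we have $S_{\omega_1}S_{\omega_2}=\e^{\pm2\pi ip/r}S_{\omega_2}S_{\omega_1}$.
\item[(ii)] Put
\begin{equation}\label{eq:eta}
\eta(z)=t-p\,\zeta(ru-pz)+pr\,\zeta(u-c+z)\in K[[z]],
\end{equation}
and define $K$-linear functionals on $K[[z]]$ by $\varphi_k(g)=\big((\partial+\eta)^kg\big)(0)$. Then $\varphi_n(R^\sharp)=0$ for all $R\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation \eqref{eq:bilinear} is a linear differential equation of order $n$ for $F$, so its entire solutions form a space of dimension at most $n$. By \eqref{eq:sigma} this space is invariant under
\[
T_\mu F(w)=\e^{-\kappa\nu\bar\mu(w+\mu/2)}F(w+\mu),\qquad\mu\in\Gamma,
\]
because the exponentials in $z$ coming from the two factors cancel. We have $T_\mu T_\lambda=\e^{-i\kappa\nu\operatorname{Im}(\bar\lambda\mu)}T_{\mu+\lambda}$, and hence $T_{\omega_1}T_{\omega_2}=\e^{\pm2\pi i\nu}T_{\omega_2}T_{\omega_1}$. Taking determinants on the nonzero solution space shows that $\nu$ is rational. Thus $\delta=p/q$ and $\nu=p/r$, with $\gcd(p,r)=1$.

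Let the solution $F_*$ be a common eigenvector of the commuting operators $T_{\omega_1}$ and $T_{r\omega_2}$. The functions $T_{\omega_2}^kF_*$, $0\le k<r$, have distinct eigenvalues under $T_{\omega_1}$. They therefore span an invariant space $V_0$ of dimension $r$, and $r\le n$.

Each $T_{r\omega_i}$ is a scalar on $V_0$. Hence $F(r(u+\omega_i))=C_i\,\e^{\kappa pr\bar\omega_iu}F(ru)$ for $F\in V_0$, with $C_i\ne0$ independent of $F$. The vectors $(\omega_i,\bar\omega_i)$, $i=1,2$, are linearly independent over $\C$, so we can choose $t$ and $c$ such that $\vartheta$ has the same multipliers. Put $V=\{F(ru)/\vartheta(u):F\in V_0\}$. The correspondence $F(ru)=\vartheta(u)R(u)$ turns $T_\mu$ into $S_\mu$, and \eqref{eq:sigma} shows that the factor in front of $R(u+\mu/r)$ is elliptic. This proves (i).

In \eqref{eq:bilinear} put $w=ru$ and replace $z$ by $pz$. We obtain
\[
\partial_z^n\big[\sigma(ru-pz)\vartheta(u+z)R(u+z)\big]_{z=0}=0,\qquad R\in V.
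\]
The logarithmic $z$-derivative of $\sigma(ru-pz)\vartheta(u+z)$ is $\eta$, which is elliptic in $u$. This proves (ii).
\end{proof}

The first assertion of the lemma is the Hermite case of the results of \cite{Le26}, here on general lattices. The Wronskian arguments of \cite{FP,Le26} use the independence of translates in a similar way.

\section{Some $\ell$-adic estimates}\label{sec:estimates}

Let $\ell$ be a prime dividing $r$, and write $r=Qm$, where $Q$ is a power of $\ell$ and $\ell\nmid m$. Note that $\ell\nmid p$. We fix a field isomorphism $\C\cong\overline{\Q}_\ell$, and $|\cdot|$ now denotes the resulting absolute value on $\C$ and on $K$. Power series are evaluated in the completion of $K$.

\subsection{A lower bound}

The operators $S_{m\omega_1}$ and $S_{m\omega_2}$ commute up to a primitive $Q$th root of unity, and their $Q$th powers are scalars. Every finite-dimensional subspace of $K$ that is invariant under both is therefore a direct sum of irreducible ones, each of dimension $Q$. We call these irreducible subspaces \emph{blocks}.

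\begin{lemma}\label{lem:block}
Every block $U$ has a basis $R_0',\dots,R_{Q-1}'\in\cO$ such that the series $(R_k')^\sharp$ form an $\cO$-basis of $\cO[[x]]/(x^Q)$.
\end{lemma}

\begin{proof}
Put $P_i=\omega_i/Q$. We choose the basis of $\Gamma$ so that $P_1$ lies in the kernel of reduction. Put $x_j=x(jP_1)$ and $\Delta=\prod_{j=1}^{Q-1}|x_j|$. Then $\prod_{0\le i<j<Q}|x_i-x_j|=\Delta^{Q/2}$. It suffices to find $R_k'\in U\cap\cO$ with
\begin{equation}\label{eq:det}
\big|\det\big(R_k'(u+jP_1)\big)_{0\le j,k<Q}\big|=\Delta^{Q/2}.
\end{equation}
Indeed, the divided difference of $(R'_k)^\sharp$ at $x_0,\dots,x_j$ is integral and has the same reduction as the coefficient of $x^j$. By \eqref{eq:det}, the determinant of these divided differences is a unit.

Let $R_0\in U$ be an eigenvector of $S_{m\omega_1}$, and let $R_k$ be a multiple of $S_{km\omega_2}R_0$, normalized so that $|R_k|=1$ for $0\le k<Q$. Translation by $P_1$ multiplies $R_k/R_0$ by $\chi^k$, where $\chi$ is a primitive $Q$th root of unity. Also $|R_0(u+jP_1)|=1$, since $R_0^\sharp$ is a unit of $\cO[[x]]$. Hence
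\begin{equation}\label{eq:fourier}
\big|\det\big(R_k(u+jP_1)\big)\big|=|\det(\chi^{jk})|=|Q|^{Q/2}.
\end{equation}
In height one $\Delta=|Q|$ by \eqref{eq:torsion}, and we take $R_k'=R_k$.

Suppose that the height is two. Then the reduction is smooth and $P_2$ also reduces to the origin. We first interpolate the functions $R_k/R_0$ by one integral power series. Put $f=\vartheta R_0$ and
\[
\Xi(u,z)=\frac{f(u+z)\,\sigma(u-prz)}{f(u)\,\sigma(u)} .
\]
For $P\in\Gamma+\Z P_1$ we have $f(u+P)=\text{const}\cdot\e^{\kappa pr\bar Pu}f(u)$, and for $P\in Q^{-1}\Gamma$ we have $prP\in\Gamma$. Together with \eqref{eq:sigma} this shows three things. The function $\Xi$ is elliptic in $u$. Translation of $z$ by $\Gamma+\Z P_1$ multiplies $\Xi$ by a factor independent of $u$. Finally, $\Xi(u,kP_2)$ is a nonzero constant multiple of $R_k/R_0$.

Choose $u_0\in\C$ whose reduction differs from the origin and from the reductions of the zeros and poles of $f$. Then $\Psi(z)=\Xi(u,z)/\Xi(u_0,z)$ is a rational function of $z\in E$ over $K$. It is invariant under translation by $P_1$, and $\Psi(0)=1$. At a zero or pole of $\Psi$, either $prz\in\{u,u_0\}$, or one of $u+z$ and $u_0+z$ is a zero or pole of $f$. No such $z$ reduces to the origin. By Weierstrass preparation, $\Psi$ is therefore a unit of $\cO[[x]]$. After multiplying the $R_k$ by constants of absolute value one, we have $R_k=R_0\Psi(kP_2)$.

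Now use Lubin's parameter $y=\prod_{j=0}^{Q-1}(x\oplus x_j)$ for the quotient by $\langle P_1\rangle$, see \cite{Lu}. It is invariant under translation by $P_1$ and reduces to $x^Q$. If $y_k\in\C$ is its value at $kP_2$, then $y-y_k$ is a unit times $\prod_j\big(x-x(kP_2+jP_1)\big)$. By \eqref{eq:torsion},
\begin{equation}\label{eq:vand}
\prod_{0\le i<k<Q}|y_i-y_k|=(|Q|/\Delta)^{Q/2}.
\end{equation}
Put $\Psi_0=\Psi$ and $\Psi_{k+1}=(\Psi_k-\Psi_k(kP_2))/(y-y_k)$. Inductively, each $\Psi_k$ is integral and invariant under translation by $P_1$, because the numerator vanishes on the whole coset $kP_2+\langle P_1\rangle$. The values $\Psi_k(kP_2)$ are divided differences, so
\[
R_k':=R_0\Psi_k(kP_2)=\sum_{i\le k}R_i\prod_{j\le k,\ j\ne i}(y_i-y_j)^{-1}\in U\cap\cO .
\]
This change of basis is triangular, and \eqref{eq:det} follows from \eqref{eq:fourier} and \eqref{eq:vand}.
\end{proof}

The next lemma uses all $m$ blocks of $V$, which is what distinguishes composite gaps from prime ones. It is a growth estimate in the spirit of Dwork and Robba \cite{DR}, expressed through the partial divided powers of \cite{Be}.

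\begin{lemma}\label{lem:lower}
For $0\le N<r$ we have
\[
|\varphi_n(x^N)|\le\max_{i\ge r}\frac{|\varphi_n(x^i)|}{|\lfloor i/Q\rfloor!|}.
\]
\end{lemma}

\begin{proof}
For a block $U$, let $\cL_U\in K[\partial]$ be the monic operator of order $Q$ with kernel $U$. The operator $S_{m\mu}\cL_US_{m\mu}^{-1}$ is monic of the same order and has the same kernel. Thus $\cL_U$ commutes with every $S_{m\mu}$. Write $V=U_1\oplus\dots\oplus U_m$ with blocks $U_i$. Define successively $\cL_i=\cL_{U_i'}$, where $U_i'=\cL_{i-1}\cdots\cL_1U_i$. The kernel of $\cL_{i-1}\cdots\cL_1$ is $U_1\oplus\dots\oplus U_{i-1}$, so $U_i'$ is again a block. The product $\cL_m\cdots\cL_1$ has order $r$ and kernel $V$.

Applying $\sharp$ to the coefficients gives $K$-linear operators $\cL_i^\sharp$ on $K[[x]]$. Put $D_j=\frac1{j!}(d/dx)^j$; these operators preserve $\cO[[x]]$. For the basis in Lemma~\ref{lem:block}, the determinant of $(D_j(R_k')^\sharp)_{j,k<Q}$ is a unit of $\cO[[x]]$. Cramer's rule therefore gives
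\[
\frac1{Q!}\cL_i^\sharp=\sum_{j=0}^Qe_{ij}D_j,\qquad e_{ij}\in\cO[[x]],\quad e_{iQ}\in\cO[[x]]^\times .
\]
Put $\varepsilon_k=x^k/\lfloor k/Q\rfloor!$. Then $x\varepsilon_k\in\Z\varepsilon_{k+1}$, and for $j\le k$,
\[
D_j\varepsilon_k=\binom kj\frac{\lfloor(k-j)/Q\rfloor!}{\lfloor k/Q\rfloor!}\,\varepsilon_{k-j}.
\]
By Kummer's theorem on carries, this coefficient is integral for $j\le Q$ and is a unit for $j=Q$.

It follows that $\cL=(Q!)^{-m}\cL_m^\sharp\cdots\cL_1^\sharp$ sends $\varepsilon_k$ to a series in the $\varepsilon_i$, $i\ge k-r$, with integral coefficients. When $k\ge r$, the coefficient of $\varepsilon_{k-r}$ is a unit. We can thus solve recursively for $g_i\in\cO$ such that
\[
g=\varepsilon_N+\sum_{i\ge r}g_i\varepsilon_i\quad\text{satisfies}\quad\cL g=0.
\]
The kernel of $\cL$ has dimension at most $r$ over $K$. It is spanned by $V^\sharp$, since a basis of $V$ has nonzero Wronskian. Hence $\varphi_n(g)=0$ by Lemma~\ref{lem:elliptic}. As $\varphi_n$ vanishes on $x^{n+1}K[[x]]$, we get $|\varphi_n(x^N)|\le|\varphi_n(\varepsilon_N)|\le\max_{i\ge r}|\varphi_n(\varepsilon_i)|$.
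\end{proof}

\subsection{An upper bound}

The divisibility of powers of an invariant derivation was studied by Katz \cite{Ka}. We need a relative estimate for the powers of $\partial+\eta$. It has to hold for all $n$ and without any information on $|s|$ and $|t|$.

\begin{lemma}\label{lem:upper}
Let $L$ be a power of $\ell$, and let $\theta$ be a rational number with
\begin{equation}\label{eq:theta}
\frac1{L(\ell-1)}\le\theta<\frac{\ell-1}{2\ell(\ell+1)}.
\end{equation}
Then there is $N<2L$ such that $\varphi_n(x^N)\ne0$ and
\[
|\varphi_n(x^i)|\le|\ell|^{\theta(i-N)}|\varphi_n(x^N)|\quad\text{for all }i\ge0.
\]
\end{lemma}

\begin{proof}
Put $\rho=|\ell|^\theta$, and note that $L\ge\ell$. We begin with two facts about the series $z$ and $\eta$.

Let $f=\sum\alpha_kx^k$ be either of them. Then $f(x\oplus y)-f(x)-f(y)+f(0)$ is integral: it is zero for $z$, and for $\eta$ we use \eqref{eq:zeta}. Comparing coefficients of $x^iy^{k-i}$ gives
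\[
\Big|\binom ki\alpha_k\Big|\le\max(1,|\alpha_1|,\dots,|\alpha_{k-1}|),\qquad0<i<k.
\]
The largest of the numbers $|\binom ki|$ is $|\ell|$ if $k$ is a power of $\ell$, and is $1$ otherwise. Let $M=\max(1,|\alpha_1|,\dots,|\alpha_L|)$. By induction, $|\alpha_k|\le M|\ell|^{-e}$ for $L\ell^e\le k<L\ell^{e+1}$. Since $\theta L(\ell^e-1)\ge e$, we obtain
\begin{equation}\label{eq:degree}
|\alpha_k|\rho^k\le M\rho^L\le\max\Big(\rho^L,\max_{1\le i\le L}|\alpha_i|\rho^i\Big)\quad\text{for }k\ge L.
\end{equation}

The second fact is that
\begin{equation}\label{eq:unit}
|(\partial^\ell\eta)(0)|=1\quad\text{if the reduction is smooth.}
\end{equation}
By \eqref{eq:eta}, $(\partial^\ell\eta)(0)\equiv\pm p^{\ell+1}(\partial^{\ell-1}X)(ru)\pmod\ell$, so it suffices to show that $\partial^{\ell-1}X$ has nonzero reduction. The reduction of $\partial^{\ell-2}X$ has exactly one pole, of order $\ell$. If its derivative vanished, it would be the $\ell$th power of a function with one simple pole. No such function exists on an elliptic curve.

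We now rescale. Choose $\varrho\in\C$ with $|\varrho|=\rho$ and put
\[
\xi=x/\varrho,\quad\tilde z=z/\varrho,\quad\tilde\partial=\varrho\partial,\quad\tilde\eta=\varrho\eta,\quad\tilde H=\varrho^{\ell-1}H,\quad\nabla=\tilde\partial+\tilde\eta .
\]
The derivation $\tilde\partial$ preserves $\cO[[\xi]]$, and $\tilde\partial^\ell\equiv\tilde H\tilde\partial\pmod\ell$ there. Let $\phi_k(g)=(\nabla^kg)(0)=\varrho^k\varphi_k(g)$. By Leibniz' rule,
\begin{equation}\label{eq:leibniz}
\phi_k\Big(\frac{\tilde z^j}{j!}\,g\Big)=\binom kj\phi_{k-j}(g).
\end{equation}
The norm of a series will be the largest absolute value of its coefficients in $\xi$, and $\|\phi\|=\max_i|\phi(\xi^i)|$. Since $\phi_n\ne0$, it remains to show that $\|\phi_n\|$ is attained at an index $N<2L$.

\medskip\noindent\emph{Case 1: $\|\tilde\eta\|>1$.} From \eqref{eq:leibniz} we get $\phi_n(\tilde z\nabla g)=n\phi_n(g)$. For $g\in\cO[[\xi]]$ this gives
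\[
|\phi_n(\tilde z\tilde\eta g)|=|\phi_n(ng-\tilde z\tilde\partial g)|\le\|\phi_n\|\,\|\tilde z\|<\|\phi_n\|\,\|\tilde z\|\,\|\tilde\eta\|,
\]
where we used $\|\tilde z\|\ge1$. Scale $\phi_n$, $\tilde z$ and $\tilde\eta$ to have norm one, and reduce them to $\overline K$. By \eqref{eq:degree}, each of the two reduced series vanishes to order at most $L$ at $\xi=0$. The reduced functional is nonzero and annihilates the ideal generated by their product. This ideal contains $\xi^{2L}$, so $N<2L$.

\medskip\noindent\emph{Case 2: $\|\tilde\eta\|\le1$.} Now $\nabla$ preserves $\cO[[\xi]]$. We claim that
\begin{equation}\label{eq:Hlarge}
|\tilde H|\ge\rho^{\ell+1},\quad\text{and hence}\quad|\tilde H|^{2\ell/(\ell-1)}>|\ell|
\end{equation}
by \eqref{eq:theta}. This is clear if $|H|=1$. Otherwise \eqref{eq:unit} gives $\rho^{\ell+1}=|(\tilde\partial^\ell\tilde\eta)(0)|\le\max(|\tilde H|,|\ell|)$, and the claim follows because $\rho^{\ell+1}>|\ell|$.

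Let $I$ be the ideal $(\ell,\xi^\ell)$ of $\cO[[\xi]]$. By Jacobson's formula for $\ell$th powers, $\nabla^\ell-\tilde H\nabla$ acts modulo $\ell$ as multiplication by $\gamma=\tilde\eta^\ell+\tilde\partial^{\ell-1}\tilde\eta-\tilde H\tilde\eta$. This operator commutes with $\nabla$, so $\tilde\partial\gamma\equiv0\pmod\ell$. Thus $\gamma$ is congruent modulo $I$ to its constant term $\gamma_0$, and
\begin{equation}\label{eq:curvature}
(\nabla^\ell-\tilde H\nabla-\gamma_0)\,\cO[[\xi]]\subset I.
\end{equation}
Next consider
\begin{equation}\label{eq:J}
J=\frac{[\ell](x)}{\varrho}=\sum_{j\ge1}b_j\frac{(\ell\tilde z)^j}{j!},\qquad b_j=(\tilde\partial^j\xi)(0)\in\cO.
\end{equation}
Since $|H|\ge\rho^2\ge\rho^\ell$, formula \eqref{eq:hasse} shows that $J$ is congruent modulo $\ell$ to $\tilde H\xi^\ell$ times a unit. Hence $\tilde HI\subset(\ell,J)$.

Choose $\tau\in\C$ with $|\tau|=\max(|\tilde H|^{1/(\ell-1)},|\gamma_0|^{1/\ell})\le1$, and put
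\[
\psi_k=\tau^{\ell-1-k}\phi_k,\qquad\epsilon=\frac{|\ell|}{|\tilde H\tau|}.
\]
By \eqref{eq:Hlarge}, $\epsilon<|\tau|^\ell$. We prove by induction that, for all $k$,
\begin{equation}\label{eq:induction}
\|\psi_k\|\le1\qquad\text{and}\qquad|\psi_k(g)|\le\epsilon\ \text{ for }g\in I.
\end{equation}
The first bound is clear for $k<\ell$. Suppose that it holds for all indices up to $k$. For $g\in\cO[[\xi]]$, formulas \eqref{eq:leibniz} and \eqref{eq:J} give
\[
|\psi_k(Jg)|=\Big|\sum_{j=1}^kb_j\binom kj\Big(\frac\ell\tau\Big)^j\psi_{k-j}(g)\Big|\le\Big|\frac\ell\tau\Big|.
\]
As $\tilde HI\subset(\ell,J)$, the second bound holds for $k$. Then \eqref{eq:curvature} yields
\begin{equation}\label{eq:recurrence}
\big\|\psi_{k+\ell}-\tilde H\tau^{1-\ell}\psi_{k+1}-\gamma_0\tau^{-\ell}\psi_k\big\|\le\epsilon|\tau|^{-\ell}<1 .
\end{equation}
Both coefficients are integral, so the first bound for $k+\ell$ follows from the bounds for smaller indices. This proves \eqref{eq:induction}.

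By \eqref{eq:recurrence} and the choice of $\tau$, the reductions satisfy $\bar\psi_{k+\ell}=\alpha\bar\psi_{k+1}+\beta\bar\psi_k$ with $(\alpha,\beta)\ne(0,0)$. Moreover $\bar\psi_{\ell-1}\neq0$, because $\psi_{\ell-1}(\xi^{\ell-1})=(\ell-1)!$. It follows that no $\ell$ consecutive terms vanish. Indeed, if $\beta\ne0$ the recurrence can be run in both directions, and if $\beta=0$ then $\bar\psi_{i(\ell-1)}\ne0$ for all $i\ge1$.

Hence $\|\psi_{n+j}\|=1$ for some $0\le j<\ell$. Since $\psi_{n+j}=\tau^{-j}\psi_n\circ\nabla^j$, we get $\|\psi_n\|\ge|\tau|^{\ell-1}>\epsilon$. By \eqref{eq:induction}, the norm of $\psi_n$ is attained at an index $N<\ell$.
\end{proof}

\section{New sufficient conditions for the frame property}

We can now compare the two bounds.

\begin{theorem}\label{thm:main}
Let $p<q$ be coprime positive integers such that $q-p$ is composite and divides neither $18$ nor $48$. Then $\cG(h_n,\Lambda)$ is a frame for $L^2(\R)$ for every $n\ge0$ and every lattice $\Lambda\subset\R^2$ of covolume $p/q$. In particular, the hyperbola $ab=p/q$ is contained in $\frameset(h_n)$ for every $n$.
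\end{theorem}

\begin{proof}
Suppose that $\cG(h_n,\Lambda)$ is not a frame, and put $r=q-p$. Take a prime $\ell\mid r$, and take $L$ and $\theta$ as in \eqref{eq:theta} with $2L\le r$. Apply Lemma~\ref{lem:lower} to the index $N$ from Lemma~\ref{lem:upper}. We find $i\ge r$ with
\begin{equation}\label{eq:contradiction}
\theta(i-2L+1)\le\theta(i-N)\le v_\ell\big(\lfloor i/Q\rfloor!\big)\le\frac{i-Q}{Q(\ell-1)},
\end{equation}
where $v_\ell$ is the $\ell$-adic valuation and the last step uses Legendre's formula. The hypothesis on $r$ puts us in at least one of the following three cases.

Suppose that $r$ has a prime factor $\ell\ge5$. Since $r$ is composite, $r\ge2\ell$, and we take $L=\ell$. As $(\ell-1)^3>2\ell(\ell+1)$, we may choose $\theta>(\ell-1)^{-2}$. If $i<\ell^2$, the valuation in \eqref{eq:contradiction} is zero while the left-hand side is positive. If $i\ge\ell^2$, then
\[
\frac{i-Q}{Q(\ell-1)}\le\frac{i-\ell}{\ell(\ell-1)}\le\frac{i-2\ell+1}{(\ell-1)^2}<\theta(i-2\ell+1).
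\]
Both alternatives contradict \eqref{eq:contradiction}.

Suppose that $32\mid r$. Take $\ell=2$, $L=16$ and $\theta=1/16$. Then \eqref{eq:contradiction} gives $(i-31)/16\le(i-32)/32$, which is false for $i\ge32$.

Suppose that $9\mid r$ and $r\ge27$. Take $\ell=3$, $L=9$ and $\theta=2/25$. If $r=27$, then \eqref{eq:contradiction} gives $2(i-17)/25\le(i-27)/54$, which is false for $i\ge27$. If $r\ge36$, it gives $2(i-17)/25\le(i-9)/18$. This means $11i\le387$, which is false for $i\ge36$.
\end{proof}

Only $O(M^2/\log M)$ of the reduced fractions in $(0,1)$ with denominator at most $M$ escape Theorem~\ref{thm:main}. The frame set conjecture therefore holds, for all orders simultaneously, on a set of rational hyperbolas of asymptotic density one.

For the next result, let $j(\Lambda)$ be the $j$-invariant of $\C/\Lambda$. When it is transcendental, an absolute value of residue characteristic zero is available, and the factorization of the gap no longer matters.

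\begin{theorem}\label{thm:transc}
Let $\Lambda$ have covolume $p/q$ in lowest terms, with $q-p\ge4$. If $j(\Lambda)$ is transcendental, then $\cG(h_n,\Lambda)$ is a frame for every $n\ge0$.
\end{theorem}

\begin{proof}
Suppose not, and take $V$ and $\eta$ from Lemma~\ref{lem:elliptic}. The number $j(\Gamma)=\overline{j(\Lambda)}$ is transcendental. We can thus choose a non-archimedean absolute value on $\C$ that is trivial on $\Q$ and has $|j(\Gamma)|>1$. The reduction of $E$ is then nodal, and $\Bbbk$ has characteristic zero. We have $\overline K=\Bbbk(y)$ with $\partial=\gamma y\,d/dy$ for some $\gamma\in\Bbbk^\times$, where $y$ is the multiplicative coordinate on the smooth locus and $y=0$ lies over the node. Clearing denominators and passing to an echelon basis shows that $V\cap\cO$ reduces to a $\Bbbk$-space $\overline V$ of dimension $r$.

Put $\eta_i=(\partial^i\eta)(0)$. By Lemma~\ref{lem:elliptic}, $V$ is annihilated by
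\begin{equation}\label{eq:ode}
\sum_{k=0}^n\binom nkB_{n-k}\partial^k,\qquad\text{where}\quad\sum_{k\ge0} B_k\frac{z^k}{k!}=\exp\sum_{i\ge0}\eta_i\frac{z^{i+1}}{(i+1)!}.
\end{equation}
From \eqref{eq:eta},
\begin{equation}\label{eq:eta01}
\frac{d\eta_0}{du}=pr\big(X(ru)-X(u-c)\big),\qquad\eta_1=\text{const}-p^2X(ru)-prX(u-c).
\end{equation}
For $i\ge2$, $\eta_i$ is an integer combination of the values of $\partial^{i-1}X$ at $ru$ and $u-c$, so it is integral.

Suppose first that $T=\max(|\eta_0|,|\eta_1|^{1/2})>1$. After dividing $z$ by a constant of absolute value $T$, the generating series in \eqref{eq:ode} reduces to $\exp(c_0z+c_1z^2/2)$ with $(c_0,c_1)\ne(0,0)$. The derivatives $P_k$ of this series at zero satisfy $P_{k+1}=c_0P_k+kc_1P_{k-1}$, so $P_n$ and $P_{n-1}$ do not both vanish. Hence $|B_{n-k}|\le T^{n-k}$, with equality for $k=0$ or $k=1$. After division by its largest coefficient, \eqref{eq:ode} reduces to a nonzero operator of order at most one. This gives $r\le1$, a contradiction.

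Thus all $\eta_i$ are integral. The reductions of $ru$ and $u-c$ send $y=0$ to the node. Indeed, the first is $y\mapsto y^r$, and the second is either multiplication of $y$ by a constant or the constant map to the node. By \eqref{eq:eta01}, $\bar\eta_0$ and $\bar\eta_1$ are regular at $y=0$, say with values $c_0$ and $c_1$. The other $\bar\eta_i$ vanish there, because $\partial X$ and $\partial Y$ vanish at the node. The nonzero elements of $\overline V$ have $r$ distinct orders $e_1,\dots,e_r\in\Z$ at $y=0$, and each satisfies the indicial equation
\[
\partial_z^n\exp\big((c_0+\gamma e_i)z+c_1z^2/2\big)\big|_{z=0}=0.
\]
If $c_1=0$, this equation has only one root. So $c_1\ne0$, and the monic Hermite polynomial $\mathit{He}_n(w)=\partial_z^n\exp(wz-z^2/2)|_{z=0}$ has $r$ zeros of the form $\alpha+\beta e_i$ with $\beta\ne0$.

By changing $\alpha$ and $\beta$ we may assume that the differences of the integers $e_i$ have no common factor. The zeros are algebraic integers, and hence so is $\beta$. Since $r\ge4$, two of the $e_i$ are congruent modulo $3$. This gives distinct zeros $w_0$ and $w_0+h$ for which $h/3$ is an algebraic integer. The equation $\mathit{He}_n''=w\mathit{He}_n'-n\mathit{He}_n$ shows that $\mathit{He}_n'(w_0)\ne0$ and that each $d_k=\mathit{He}_n^{(k)}(w_0)/\mathit{He}_n'(w_0)$ is an algebraic integer. Taylor's formula gives
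\[
0=1+\sum_{k=2}^nd_k\frac{h^{k-1}}{k!}.
\]
Every term of the sum has positive $3$-adic valuation, since $v_3(k!)<k-1$. This is impossible.
\end{proof}

For rectangular lattices, Theorem~\ref{thm:transc} covers all but countably many ratios $a/b$. Schneider \cite{Sc} proved that $j(\Z+\tau\Z)$ is transcendental when $\tau$ is algebraic and not quadratic. The theorem therefore applies whenever $a/b$ is algebraic and $(a/b)^2$ is irrational.

\section{An example and the remaining gaps}\label{sec:examples}

The obstructions in \cite{LN,Le} show that the conclusion of Theorem~\ref{thm:main} can fail for the gaps $1$, $2$ and $3$. Those in \cite{Le} come from the Fourier transform, which acts as a rotation of order four. A rotation of order six produces two more gaps.

\begin{example}
Let $\Lambda$ be hexagonal of covolume $1/q$ with $q\in\{5,6\}$, and let $\Gamma=q\overline\Lambda$. The functions
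\[
\sigma^q,\quad\sigma^q\wp,\quad\sigma^q\wp',\quad\dots,\quad\sigma^q\wp^{(q-2)}
\]
are Bargmann transforms of elements of $M^\infty$. Among entire functions they span a joint eigenspace of the operators $W_\mu$, $\mu\in\Gamma$. The operators $W_{\bar\lambda}$, $\lambda\in\Lambda$, commute with the $W_\mu$ and so preserve this space. By the sixfold symmetry of $\Gamma$, the Taylor series of the listed functions contain only exponents congruent modulo $6$ to $q,q-2,q-3,\dots,0$, respectively. None of these is congruent to $q-1$. Hence $(W_{\bar\lambda}\sigma^q)^{(n)}(0)=0$ for all $\lambda\in\Lambda$ when $n\equiv q-1\pmod6$. By Theorem~\ref{thm:criterion}, $\cG(h_n,\Lambda)$ is not a frame for these $n$.
\end{example}

Thus Theorem~\ref{thm:main} does not extend to all composite gaps, and the transcendence hypothesis in Theorem~\ref{thm:transc} cannot be dropped. The best possible uniform threshold would be $r\ge6$. Our results leave this open when $j(\Lambda)$ is algebraic and $r$ is either a prime $\ge7$ or one of
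\[
6,\ 8,\ 9,\ 12,\ 16,\ 18,\ 24,\ 48.
\]
For a prime gap $r=\ell$ the space $V$ is a single block. The bound $N<2\ell$ of Lemma~\ref{lem:upper} is then compatible with Lemma~\ref{lem:lower}, so a further idea is needed.

\end{document}
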